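# Limits to fast microsimulation of vehicle traffic on serial and parallel computers

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show that step-by-step simulation of the Nagel–Schreckenberg model is essentially optimal once the road has traffic lights. For every maximum velocity $V\ge3$ and every slowdown probability $p<1$, a single-lane ring with four fixed-time signals performs arbitrary computations with exponentially small error. In consequence, even approximate sampling of its evolution is P-hard, and finding its long-term throughput to within one vehicle per signal cycle is PSPACE-hard. If the four signals are repeated along the road, simulating $L$ sites for $T$ steps needs time $(LT)^{1-o(1)}$ under the strong exponential time hypothesis. Without any signals, reproducing a run from its random numbers is P-complete for every $V\ge2$.

## 1 INTRODUCTION

Optimizing routes or signal timings takes many simulation runs, so the cost of a run decides what can be attempted. Nagel [1] implemented the traffic automaton of [2] on vector and parallel computers, reached 53 million vehicle updates per second, and used this speed to measure long-term throughput. These and later implementations [3,4] share one scheme. At fixed density and word length their work is proportional to $LT$, and the $T$ steps are taken one after another. Table look-up saves a logarithmic factor for deterministic automata [5]. Analytical treatments of the throughput for $V\ge2$ remain approximate [6].

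This leaves three questions. Can a better algorithm save a power of $LT$? Can many processors reduce the time to a power of $\log(LT)$? Can the long-term throughput be estimated in polynomial time? Under standard complexity assumptions, we answer all three negatively for a single lane with signals.

We thus give matching lower bounds for the method of [1], rather than a faster code. They concern the fully stochastic model, including the values $V=5$, $p=1/2$ used in [1], and they apply to every algorithm, however it uses its random numbers. They are worst-case bounds, and Section 6 states what they leave open.

The closest earlier results are P-completeness for lattice gases in two or more dimensions [7], universality for specially constructed number-conserving automata [8], and hardness of the optimal control of queueing networks [9]. Gács [10] obtained reliable computation in one noisy dimension by designing an elaborate rule, whereas our rule is given. We know of no earlier hardness result for the Nagel–Schreckenberg model. We borrow the delay-line memory of early computers and the switch gate of conservative logic [11]. The new ingredient is a way to make noisy vehicles carry out this gate so that every failed attempt can be repeated.

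Section 2 defines the model, and Section 3 describes its behavior at a group of four signals. Section 4 treats simulation speed and Section 5 throughput. An outlook and a summary follow.

## 2 DESCRIPTION OF THE MODEL

There are $N$ vehicles on a ring of $L$ sites, and vehicle $i$ follows vehicle $i-1$. It has position $x_i$ and velocity $v_i\in\{0,\dots,V\}$. Signals, as in [12], stand between sites. The *gap* $g_i$ is the number of sites which the vehicle could advance without reaching an occupied site or crossing a red signal. In each step all vehicles simultaneously perform:

- *adaptation:* $v_i\to\min(v_i+1,g_i,V)$;
- *randomization:* $v_i\to\max(v_i-\xi_i(t),0)$;
- *motion:* $x_i\to x_i+v_i$.

The bits $\xi_i(t)$ are independent and equal one with probability $p$. Without signals these are the rules of [1,2]. We fix $V$ and a rational $p\in[0,1)$, and constants may depend on both.

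A *plan* prescribes the colors of the signals in advance; it never reacts to the traffic. For a plan of period $\tau$, the *throughput* $q$ is the limit of the expected number of vehicles passing a fixed point in $T$ steps, divided by $T$. The limit exists because configuration and phase form a finite Markov chain.

A *sampler* receives an initial configuration, a plan and $T$. Its output must be within total variation distance $1/4$ of the law of the configuration at time $T$. The numbers $L$, $T$ and $\tau$ are written in unary.

## 3 PHENOMENOLOGY OF A ROAD WITH SIGNALS

Let $V\ge3$, and let $u=V-p$ be the mean free speed. Given integers $S\ge1$, $M\ge10$ and $R\ge1$, put
$$
W=C_1M^3R,\qquad \Delta=\lceil C_0\sqrt{MWR}\,\rceil,\qquad \ell=\lfloor u(M-\tfrac12)W\rfloor,\qquad L=S\ell .
$$
We choose $C_0$ first. We then choose the integer $C_1$ so large that $M\Delta/W=O(C_0/\sqrt{C_1})$ is as small as the estimates below require.

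The ring has $S$ equally spaced *stations*, all running the same plan. A station consists of the sites $0,\dots,4$ modulo $\ell$ and four signals:
$$
\cdots\quad 0\ \overset{A}{\big|}\ 1\quad 2\ \overset{B}{\big|}\ 3\ \overset{C}{\big|}\ 4\ \overset{D}{\big|}\ 5\quad\cdots
$$
The sites $5,\dots,\ell-1$ form a *section*, which has no signals.

### 3.1 Driving through a section

Call the noise *typical* if, for every vehicle and every interval of $h\le MW$ steps, the sum of its bits $\xi$ differs from $ph$ by at most $\sqrt{MWR}$. By Hoeffding's inequality, a run of $T$ steps fails to be typical with probability at most $2NTMWe^{-2R}$. For large $C_0$ we have $\Delta\ge V$, and typical noise implies:

**(a)** A vehicle whose gap stays positive moves at least once in $\Delta$ steps.

**(b)** In $h\le MW$ steps a vehicle covers at most $uh+\Delta$ sites. It covers at least $uh-\Delta$ if its gap is at least $V$ throughout.

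Indeed, any $\lceil (V+\sqrt{MWR})/(1-p)\rceil$ consecutive steps include $V$ with $\xi=0$, which gives (a). After that many steps with gap at least $V$, the velocity is at least $V-1$, and from then on it equals $V-\xi$. It never exceeds $V-\xi$. This gives (b).

**Lemma 1.** *Let the noise be typical. Suppose that at time $s$ a vehicle is at site $x$ of a section, with $j$ vehicles ahead of it in that section. Then for $s\le t\le s+MW$,*
$$
x(t)\ \ge\ \min\{x+u(t-s),\ \ell\}-3(j+1)\Delta .
$$

*Proof.* We use induction on $j$. If the gap never falls below $V$, apply (b). Otherwise let $r\in[s,t)$ be the last step at which it is below $V$. If $x(r)\ge\ell-V$, we are done. If not, the obstacle is the preceding vehicle, which is still in the section. Then $j\ge1$, and by induction
$$
x(r)\ge\min\{x+u(r-s),\ \ell\}-3j\Delta-V.
$$
By (b), $x(t)\ge x(r)+u(t-r-1)-\Delta$. The claim follows since $u\le V\le\Delta$. ∎

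### 3.2 The section as a delay line

*Service* $k$ takes place in the $5\Delta$ steps which end at time $kW$. Between services $B$, $C$ and $D$ are red. Signal $A$ keeps one color between services, and it is green unless stated otherwise. A *normal* service has two parts:

- *loading:* $B$ is green for $\Delta$ steps, while $C$ and $D$ are red;
- *unloading:* $C$ and $D$ are green for $4\Delta$ steps, while $B$ is red.

A vehicle which passes $D$ in service $k$ is *due* at the next station for service $k+M$.

**Lemma 2.** *Let the noise be typical, and let no section contain more than $2M$ vehicles.*

*(i) A vehicle due for service $k$ does not reach the station before service $k-1$ has ended.*

*(ii) If, at the start of service $k$ or a later one, it is the foremost vehicle which has not passed $B$, then it is at rest directly behind a red signal.*

*(iii) Sites 5 and 6 are empty at the start of every service.*

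*Proof.* The vehicle enters the section at a site at most $4+V$, and at most $5\Delta$ steps before time $(k-M)W$. By (b), its position at time $(k-1)W$ is at most
$$
4+V+u\big((M-1)W+5\Delta\big)+\Delta<\ell .
$$
This proves (i).

By Lemma 1, its position is at least $\ell-6M\Delta$ from time $(k-\frac12)W$ on. In the situation of (ii), its only obstacle during the $W/2-5\Delta$ steps before the service is a fixed red signal. By (b) its gap falls below $V$ within $O(M\Delta)$ steps. By (a) it stands at the signal $V\Delta+1$ steps later.

Finally, no vehicle enters a section between services. During this time Lemma 1 moves all its vehicles to sites at least $\min\{u(W-5\Delta),\ell\}-6M\Delta>6$. ∎

By (a), loading moves the first waiting vehicle to site 3 if that site is empty, and unloading clears sites 3 and 4. A section and its station therefore act as **a delay of exactly $M$ services, followed by a queue which releases one vehicle per normal service.**

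The same estimates allow input and output. A vehicle placed $\lfloor u(k-\frac12)W\rfloor$ sites before a station at time 0, with $1\le k<M$, is due for service $k$. Conversely, at time $KW$ a vehicle due for service $K+k$ is at distance $u(k-\frac12)W+O(M\Delta)$ from its station. These stretches of road are disjoint for different $k$.

### 3.3 Standing start and flying start

Let service $k$ at the station at $j\ell$ correspond to position $k-jM$ of a cyclic *tape* of length $SM$. A position holds 1 if a vehicle is due for it, and 0 otherwise. We write the tape in order of arrival, so that its front is on the left, and we put $\bar a=1-a$.

Normal services leave the tape unchanged. The following two operations change it. Each acts simultaneously on $S$ places, $M$ positions apart.

*Skip.* We omit one service. This gives
$$
(a,b)\to(0,\ a\vee b)\qquad\text{provided that } ab=0. \tag{1}
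$$

*Trial.* Let four consecutive positions hold $(a,b,0,0)$. In the first service we only load, and afterwards we turn $A$ red. At the start of the second service, vehicle $a$ (if present) is at rest on site 3, and vehicle $b$ (if present) is at rest on site 0. This service begins with three steps in which exactly the following signals are green:
$$
\text{step 1: } A;\qquad \text{step 2: } B;\qquad \text{step 3: } C\text{ and }D.
$$
Then $A$ returns to green and the others to red. In the third service we only unload. The fourth is normal.

Let $r=1$ if the nearest vehicle at or behind site 0 has $\xi=0$ in steps 1 and 2, and $r=0$ otherwise. Given the past, $r=1$ has probability $(1-p)^2$.

**Lemma 3.** *Under the assumptions of Lemma 2, a trial gives*
$$
(a,b,0,0)\to(0,\ z,\ a,\ b-z),\qquad z=r\,\bar a\,b. \tag{2}
$$

*Proof.* Vehicle $a$ starts step 3 from rest, so it gets no farther than site 4. It leaves in the third service.

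Vehicle $b$ can pass $B$ only in step 2. For this it must move one site in step 1 and two sites in step 2, which happens exactly when $a=0$ and $r=1$. It then starts step 3 on site 3, with velocity 2 and gap at least 3. Since $V\ge3$, it moves at least two sites whatever its noise, and so it passes $D$. In every other case it stays behind $B$ and leaves in the fourth service. ∎

The essential feature of (2) is that a failed trial loses no information.

Skips and trials release at most one vehicle per service and delay no vehicle by more than two services. Hence the bound of $2M$ vehicles per section persists.

## 4 COMPUTATIONAL ISSUES

### 4.1 Coding

We mark an $M$-periodic set of tape positions as *slots*, fewer than $M/2$ per period. All other positions hold 0. By (1), a slot can be moved to a free position on its right. With $O(M^2)$ skips we can therefore bring the slots into any periodic arrangement with the same cyclic order. We can also insert empty slots, and drop slots known to be empty.

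Call two slots *exclusive* if they cannot both be occupied. For neighboring slots we have three operations.

- *Merge:* two exclusive slots are replaced by their disjunction, using (1).
- *Jump:* for arbitrary contents,
$$
(a,b)\to(\bar a b,\ a,\ ab). \tag{3}
$$
 We insert an empty slot in front and perform $R$ trials on the pair. After each trial we merge $z$ into the front slot. The result is (3) unless all $R$ trials have $r=0$.
- *Exchange:* two exclusive slots change places. This is (3) with the last slot dropped.

Operation (3) is the switch gate of [11]. In a run of $T$ steps, the noise is typical and all jumps are correct except with probability at most
$$
2NTMWe^{-2R}+ST\big(1-(1-p)^2\big)^R. \tag{4}
$$

Fix an integer $m$. A *register* is a group of $m$ consecutive slots containing exactly one vehicle, and its value is the number of the occupied slot. Let each period contain $d\ge2$ registers, so that $N=Sd$. Let $s_i$ be the value of register $i$, which lies behind register $i-1$. An *instruction* consists of a residue $j$ and an arbitrary function $f$. It sets
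$$
s_i\leftarrow f(s_{i-1},s_i)\qquad\text{for all } i\equiv j \pmod d .
$$

**Lemma 4.** *With $M=\Theta(d)$, any list of $I$ instructions is executed by a plan of length $T\le I\cdot\mathrm{poly}(d,R)$, on a ring of length $L\le S\cdot\mathrm{poly}(d,R)$, with error probability at most (4).*

*Proof.* Let $(a_1,\dots,a_m)$ be the front register and $(b_1,\dots,b_m)$ the rear one. For $k=1,\dots,m$ we do the following.

1. Exchange $b_k$ forward past the slots produced from $b_1,\dots,b_{k-1}$. These are exclusive with $b_k$.
2. Jump it over $a_m,\dots,a_1$, always continuing with the front output of (3). This leaves a slot holding $a_hb_k$ behind each $a_h$. The final front output is empty, because some $a_h$ equals 1, and we drop it.
3. Exchange each new slot $a_hb_k$ backward past the slots $a_{h'}$ with $h'>h$, beginning with the largest $h$. These pairs are exclusive.

The front register is now intact. Behind it lie $m^2$ slots, whose single vehicle indicates the pair $(s_{i-1},s_i)$. We sort these slots by the value of $f$, merge those with equal values, and insert empty slots for values which are not attained.

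This takes a bounded number of jumps and at most $md+O(m^2)$ slots per period. Each skip or trial takes $O(MW)$ steps, including the wait for its position. At the end we restore the original layout modulo $M$ and wait until the time is a multiple of $MW$. Plans for instructions can therefore be concatenated. ∎

The slots of a period can always be kept in a bounded number of runs of consecutive positions. A bounded number of counters then suffices to write down the plan, so the construction needs only logarithmic space.

### 4.2 Computational speed

We first consider parallel computers.

**Theorem 1.** *Let $V\ge3$ and $p<1$. Given a ring with four signals, an initial configuration, a plan for $T$ steps and a stretch of road, it is P-hard to decide whether the stretch is occupied at time $T$ with probability at least $0.9$ or at most $0.1$. Hence no sampler runs in polylogarithmic time on polynomially many processors, unless every problem in P has such a bounded-error algorithm.*

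*Proof.* Evaluating a circuit of NAND gates is P-complete under logarithmic-space reductions [13]. Take $S=1$, with one register for each input and each gate. A register holds two bits, a *value* and a *carry*.

To send the value of register $j$ to register $i$, we copy it into the carry of $j$ and pass the carry backward around the ring. Two such transfers evaluate a gate: the first is stored as its value, and the second is combined with it by NAND. Thus $O(N^2)$ instructions evaluate the circuit and clear the carries.

For $R=C\log N$ with $C$ large, (4) is below $0.1$. The answer is the content of one slot, which by Section 3.2 is the occupation of a known stretch of road. A sampler would return it with probability at least $0.65$. ∎

For serial computers we use the *orthogonal vectors* problem. Given two lists of $n$ vectors in $\{0,1\}^d$ with $d=\lceil\log^2n\rceil$, it asks whether some vector of the first list is orthogonal to some vector of the second. A bounded-error algorithm with time $O(n^{2-\varepsilon})$ would solve $k$-SAT on $\nu$ variables in time $O(2^{(1-\delta)\nu})$, with $\delta>0$ independent of $k$ [14,15]. The randomized strong exponential time hypothesis (SETH) says that this is impossible.

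**Theorem 2.** *Let $V\ge3$, $p<1$ and $\varepsilon>0$. Under SETH, no sampler runs in time $O\big(L+T+(LT)^{1-\varepsilon}\big)$. This remains true for plans whose periods in space and time are polylogarithmic in $L$.*

*Proof.* Take $S=n$. Each block of $d$ registers holds one vector from each list, coordinate by coordinate, in bits $a_i$ and $b_i$. Each register has two further bits $c_i$ and $z_i$, initially zero. A *round* consists of the following $O(d^2)$ instructions.

1. Set $c_i\leftarrow a_ib_i$ in the first register of each block, and then $c_i\leftarrow c_{i-1}\vee a_ib_i$ in the others, in order. In the last register set $z_i\leftarrow z_i\vee\bar c_i$.
2. Repeat $d$ times: set all $c_i\leftarrow b_{i-1}$, and then all $b_i\leftarrow c_i$. This moves each $b$-vector to the next block.
3. Set $z_i\leftarrow z_i\vee z_{i-1}$, in order through the block.

After $n$ rounds every pair of vectors has been tested. After $n$ more rounds every $z_i$ equals the answer.

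For $R=C\log n$ with $C$ large, (4) is below $0.1$. Both $L$ and $T$ are $n\,\mathrm{polylog}(n)$. The plan repeats after one station and after one round. The supposed sampler would therefore solve orthogonal vectors in time $(n+n^{2-2\varepsilon})\,\mathrm{polylog}(n)$. ∎

Direct simulation takes time $O(LT)$, so the exponent in Theorem 2 is sharp.

### 4.3 Reproducing a run without signals

A parallel code is often required to reproduce the serial run obtained from the same random numbers [16]. The *replay problem* asks for the configuration at time $T$, given the initial configuration and all bits $\xi_i(t)$. This problem is hard already in the unmodified model of [1].

**Theorem 3.** *For every $V\ge2$, on a ring without signals, it is P-complete to decide from these data whether a given vehicle has positive gap at time $T$. For $V=1$, replay is in $\mathrm{NC}^2$, even with signals.*

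*Proof.* Direct simulation gives membership in P. For hardness we use a different tape, namely $w_k=g_{t-k}(t)$ with $k$ modulo $N$, where $N\ge5$. Call the state *tight* if $g_i\le\min(v_i+1,2)$ for all $i$ and $w_{k+1}\le w_k+1$ for all $k$. Vehicles at rest with gaps 0 or 1 form a tight state.

In a tight state without noise, every vehicle drives its full gap and inherits the gap of its predecessor. The state stays tight, the tape is constant, and each vehicle reads the tape from left to right.

Now give one slowdown to the vehicle reading position $k$, and allow no other noise for three steps. If $w_k=0$, nothing happens. Otherwise the distance lost is added to the vehicle's next gap. Its successive velocities replace the entries starting at $k$ as follows:
$$
10\to01,\qquad 110\to011,\qquad 111\to012,\qquad 21\to12,\qquad 20\to11 . \tag{5}
$$
In each case the vehicle has caught up at the end, and the new tape still satisfies $w_{k+1}\le\min(w_k+1,2)$ everywhere. Each follower therefore copies these velocities one step later, and the state is tight again with the new tape.

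For bits $a$ and $b$, one slowdown at the first position gives $(a,0)\to(0,a)$ and
$$
(a,b,0)\to(0,\ a\vee b,\ ab). \tag{6}
$$
Successive slowdowns at positions 1, 3 and 4 give
$$
111100\to012100\to011200\to011110,
$$
$$
011100\to011100\to010110\to010011,
$$
that is,
$$
(a,1,1,1,0,0)\to(0,1,a,a,1,\bar a). \tag{7}
$$

Given enough zeros on the right, shifting inserts or removes zeros anywhere. By (6), a constant 1 can be moved to the left past any bit. We can thus fetch ones from a stock on the right and discard them on the left. Ignoring constants, we have the operations $(a,b)\to(a\vee b,ab)$ and $a\to(a,a,\bar a)$.

Encode a bit as $[a]=(a,\bar a)$. We obtain the following gates.

- *Erasure:* (6) turns $[a]$ into constants.
- *Negation and copying:* (7) on the second entry gives $[a]\to[a][\bar a]$. Erasing the first pair negates the bit. Negating the second pair instead copies it.
- *Conjunction:* (6) on the middle of $[a][b]$ gives $(a,\ \bar a\vee b,\ \bar ab,\ \bar b)$. Applying (6) to both halves gives $(1,\ ab,\ \overline{ab},\ 0)$, which is $[ab]$.
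- *Crossing* (as in [17]): with $c=\overline{ab}$, form $[a][c][c][b]$ and from it $[ac\vee cb]=[a\oplus b]$. With $s=a\oplus b$, form $[a][s][s][b]$ and from it $[a\oplus s][s\oplus b]=[b][a]$.

These gates evaluate any circuit with polynomially many slowdowns and vehicles. The schedule does not depend on the values of the bits and is computable in logarithmic space.

For $V=1$, count positions along the unrolled ring. Then
$$
x_i(t+1)=\min\{\varphi_{i,t}(x_i(t)),\ x_{i-1}(t)-1\}, \tag{8}
$$
where $\varphi_{i,t}(x)=x+1$ if $\xi_i(t)=0$ and no red signal follows $x$, and $\varphi_{i,t}(x)=x$ otherwise. This function is nondecreasing. Hence the statement $x_i(t+1)\le y$ is the disjunction of two statements of the same form at time $t$. Deciding it is a reachability problem in a graph of polynomial size, which is in $\mathrm{NC}^2$. This is the usual path argument for growth models [18]. ∎

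## 5 LONG-TERM THROUGHPUT

In [1] capacity is measured by long time averages. One might hope that such averages are easier to obtain than single configurations, because noise eventually destroys whatever the road has stored. However, a plan can repair the damage.

**Theorem 4.** *Let $V\ge3$ and $p<1$. For a ring with four signals and a plan of period $\tau$, it is PSPACE-hard to compute the mean number $q\tau$ of vehicles per cycle to within $\pm1$. The reduction is valid for every initial configuration of the given number of vehicles.*

*Proof.* Take a polynomial-space machine and its input. For some polynomially bounded $r$, it halts in fewer than $2^r$ steps and then keeps its configuration. Let the bit string $y$ consist of an $r$-bit clock, a machine configuration and a flag. Define $F(y)$ as follows.

- If the clock is nonzero, advance the machine by one step, leaving invalid encodings unchanged.
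- If the clock is zero, set the flag to 1 exactly when the configuration is accepting, and reload the initial configuration.
- In both cases, increase the clock by one modulo $2^r$.

From any $y$, the flag is permanently correct after $2^{r+1}$ applications of $F$.

Choose a polynomial-size NAND circuit for $F$. We use $N\ge3$ two-slot registers, one for each bit of $y$ and each gate. Let $S=1$, and let $M$ be a sufficiently large constant multiple of $N$. A *pass* means $M$ consecutive services. At the start of a cycle the registers occupy positions $1,\dots,2N$. The state is *legal* if one vehicle is due in each register. The cycle has four stages, which we analyze for typical noise and correct jumps.

*Stage 1: bringing the vehicles into slots.* For three passes we serve normally at positions $1,\dots,2N$ and omit all other services. This leaves a legal state unchanged.

Consider an arbitrary initial configuration. The first service clears sites 3 and 4, and each later service releases at most one vehicle. By Lemma 1, vehicles which were initially on the road count as due by service $M$ at the latest. In the third pass, therefore, vehicles become due only at served positions, and at most one at each.

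No vehicle leaves twice in a pass, so at most $N$ of the $2N$ services of this pass release one. At some service the queue is thus empty. From then on every vehicle leaves when it is due. At the end, all vehicles are in distinct slots.

*Stage 2: one vehicle per register.* Insert a *spare group* of empty slots in front of the first register. We move this group past a register as follows.

Insert $N$ empty slots behind the register. Omit the services of the spare group, and serve normally at the register and the new slots. This empties the queue and the old spare group, which we drop. If the register now holds $(a,b)$, a jump and an exchange turn it into $(a,\ \bar ab,\ ab)$. The first two slots are the register. The third and the $N$ new slots are the new spare group.

If the spare group and the register together held $c$ vehicles, the register now holds $\min(c,1)$ and the spare group holds the rest. After one tour of all registers, each has at most one vehicle. The spare group then has as many vehicles as there are empty registers, and a second tour fills these. We drop the spare group, and the state is legal. If it was legal before, the spare group was always empty and no value has changed.

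*Stage 3: computing.* Add carry bits. Evaluate the circuit as in Theorem 1 and copy its outputs into the registers of $y$. Then copy the flag into every carry.

*Stage 4: making the flag visible.* Order each register $i$ as $Y_iZ_i$, where $Y_i$ is the pair of slots with carry 1 and $Z_i$ the pair with carry 0. All carries are equal, so every $Y$-slot is exclusive with every $Z$-slot. Exchange each $Z$-pair with the $Y$-pair behind it, and do this $N$ times in all. The cyclic order is then restored, but each $Z$-pair has fallen back by one full turn of the tape relative to its $Y$-pair. Finally erase the carries, restore the initial layout and complete the pass.

*Counting.* Let the cycle have $K$ passes, so that $\tau=KMW\le\mathrm{poly}(N,R)$. Consider a cycle which starts in a legal state. A vehicle whose register moves back by $hM$ tape positions in total passes the station $K-h$ times. If the flag is 1, then $h$ is a number determined by the plan. If the flag is 0, it is larger by one. The number of passages in the cycle is therefore a known integer $Q$ in the first case, and $Q-N$ in the second.

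Now consider $J=2^{r+1}+2$ consecutive cycles, started from any configuration. Since $r\le N$, the choice $R=CN$ with $C$ large makes (4), with $T=J\tau$, smaller than $1/(4\tau)$. Outside this event, the last cycle is legal and has the correct flag. In any case at most $\tau$ vehicles pass in a cycle.

Hence the expected count in every cycle from the $J$-th on is within $1/4$ of $Q$ if the machine accepts, and within $1/4$ of $Q-N$ otherwise. The same holds for $q\tau$. As $N\ge3$, an estimate within $\pm1$ distinguishes the two cases. ∎

The construction also shows, without any complexity assumption, that time averages can converge very slowly. Start in a legal state with clock 1 and the wrong flag. With high probability the count then stays wrong for $2^r-1$ cycles, although for a trivial machine $L$ and $\tau$ are polynomial in $r$.

For $V=1$ this cannot happen. Label two initial configurations by positions in $[0,L)$ and give them the same noise. The map (8) is monotone and commutes with translation by $L$, so corresponding positions never differ by more than $L$. The counts at the origin thus differ by at most $N$. Comparing with a stationary start, the expected count in $K$ cycles is within $N$ of $Kq\tau$. Polynomially many runs of $2N$ cycles therefore give $q\tau$ within $\pm1$ with high probability.

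## 6 OUTLOOK

The hard instances with signals have low density and plans which no engineer would choose. They exclude fast general-purpose algorithms, but they say nothing about the cost of ordinary instances.

Two cases remain open. The first is sampling on a ring with no signals at all. Theorem 3 applies there to codes which reproduce a run for every choice of the random bits, but a sampler need not do that. The second is $V=2$ with signals and $p>0$. The flying vehicle of Lemma 3 can then land on site 4, where it is confused with the standing one, so a failed trial destroys information.

## 7 SUMMARY

For $V\ge3$, the difference between a flying and a standing start lets four traffic lights compute reliably at any noise level $p<1$. Under standard complexity assumptions, the direct simulation of [1] therefore has the optimal work exponent on roads with signals, and it cannot be compressed to polylogarithmic parallel time. The long-term throughput of such a road is PSPACE-hard to estimate. Without signals, exact replay changes from efficiently parallelizable to P-complete between $V=1$ and $V=2$.
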